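\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage[top=28mm,right=30mm,bottom=28mm,left=30mm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,hyperref}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hypo}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{On $\omega$-categorical pseudofinite groups}
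\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Macpherson and Tent have conjectured that every $\omega$-categorical pseudofinite group is finite-by-abelian-by-finite. The converse fails, which leaves the problem of deciding which $\omega$-categorical finite-by-abelian-by-finite groups are pseudofinite. In this paper, we solve this problem. Our main theorem shows that each such group is built from a finite group and countably many copies of a single bilinear map on finite modules, and that every group built in this way arises. In particular, there are only countably many such groups, and each is a limit of finite groups with boundedly many automorphism orbits on tuples of any given length. We also give a negative answer to a question of Macpherson and Tent on the central powers of Apps, and we prove that a limit of semi-extraspecial groups with small derived subgroup is never a counterexample to the conjecture.
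\end{abstract}

\section{Introduction}\label{s:intro}

Let $G$ be a countably infinite group. Recall that $G$ is \textit{$\omega$-categorical} if it is the only countable model of its first order theory. Equivalently, $\Aut(G)$ has finitely many orbits on $G^k$ for every $k$. We say that $G$ is \textit{pseudofinite} if every sentence true in $G$ is true in some finite group, so $G$ is elementarily equivalent to an ultraproduct of finite groups. Finally, $G$ is \textit{finite-by-abelian-by-finite}, or \textit{FAF}, if it has a normal subgroup of finite index whose derived subgroup is finite.

Several model-theoretic conditions are known to force an $\omega$-categorical group to be FAF. This was proved for superstable groups by Baur, Cherlin and Macintyre \cite{BCM}, for supersimple groups by Evans and Wagner \cite{EW}, and for groups of finite burden by Dobrowolski and Wagner \cite{DW} (see also \cite{Inv}). Macpherson and Tent \cite[Conjecture 1.1]{MT} conjecture that pseudofiniteness has the same effect, and they reduce their conjecture to $p$-groups of class $2$.

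A classification of the $\omega$-categorical pseudofinite groups requires a second ingredient, because an $\omega$-categorical FAF group need not be pseudofinite. The problem of deciding which of them are pseudofinite is discussed at the end of \cite[Section 2]{MT}, where the following cases are recorded. The abelian-by-finite groups are pseudofinite, and so are the extraspecial groups of odd exponent $p$ and the Heisenberg groups over a fixed finite field of odd order. On the other hand, the groups $D(n)$ of Baudisch \cite{Bau} are not pseudofinite for $n\geqs 2$, although they are finite-by-abelian and supersimple of rank $1$. Our aim is to give a complete solution to this problem.

In order to state our results, we need a construction. Let $H$ be a finite group with an abelian normal subgroup $Z$. A \textit{pairing} over $(H,Z)$ is an $H$-equivariant bi-additive map $\b:X\times Y\to Z$, where $X$ and $Y$ are $\bbZ H$-modules on which $Z$ acts trivially, and $H$ acts on $Z$ by conjugation. We call $\b$ \textit{finite} if $X$ and $Y$ are finite. The group $H[\b]$ is the set $X\times Y\times H$ with the product
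\begin{equation}\label{e:product}
(x,y,h)(x',y',h')=(x+hx',\;y+hy',\;\b(hx',y)hh').
\end{equation}
The \textit{orthogonal sum} $\b_1\oplus\b_2$ of two pairings is the pairing
\[
((x_1,x_2),(y_1,y_2))\mapsto\b_1(x_1,y_1)\b_2(x_2,y_2).
\]
For $\kappa\leqs\omega$, we write $\b^\kappa$ for the orthogonal sum of $\kappa$ copies of $\b$, defined on the direct sums $X^{(\kappa)}$ and $Y^{(\kappa)}$.

Our first theorem concerns finite groups. It shows that the finite approximations to an $\omega$-categorical FAF group are determined, up to isomorphism, by finitely many integer parameters.

\begin{theorem}\label{thm:finite}
Let $(G_i)$ be a sequence of finite groups with an ultraproduct that is elementarily equivalent to an $\omega$-categorical FAF group. Then there exist a finite group $H$, an abelian normal subgroup $Z$ of $H$ and finite pairings $\b_1,\dots,\b_r$ over $(H,Z)$ such that, for almost all $i$,
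\[
G_i\cong H[\b_1^{m_1}\oplus\cdots\oplus\b_r^{m_r}]
\]
for some non-negative integers $m_j=m_j(i)$.
\end{theorem}

Let us comment on the proof. The commutator map of $G_i$ gives rise to a module that involves both an abelian section $A$ of $G_i$ and its dual $A^*$. The dual is not interpretable in the group, but the finiteness of $G_i$ allows us to eliminate quantifiers over it. A theorem of Baur \cite{Baur} then bounds the indecomposable summands of the module. We pass from these summands to central factors by means of the ring of adjoints, following Quebbemann, Scharlau and Schulte \cite{QSS} and Wilson \cite{Wil}. The last step is a form of Witt decomposition for central products, which moves all of the extension data into a subgroup of bounded order.

Our main result is the following classification.

\begin{theorem}\label{thm:main}
Let $G$ be a countably infinite group. Then the following are equivalent:
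\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (a)}] $G$ is $\omega$-categorical, pseudofinite and FAF.
\item[{\rm (b)}] $G\cong H[\b^\omega]$ for some finite group $H$ and some finite pairing $\b$.
\end{itemize}
\end{theorem}

In particular, the conjecture of Macpherson and Tent is equivalent to the statement that the infinite groups $H[\b^\omega]$ are the only $\omega$-categorical pseudofinite groups. We also obtain the following corollary. Note that part (iii) says that these groups are \textit{quasifinite} in the sense of Cherlin and Hrushovski \cite{CH}.

\begin{corol}\label{cor:main}
The following hold.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] Up to isomorphism, there are only countably many $\omega$-categorical pseudofinite FAF groups.
\item[{\rm (ii)}] Each such group $G$ has a decidable theory.
\item[{\rm (iii)}] For each such group $G$ there is a function $\nu$ with the following property. Every sentence true in $G$ is true in a finite group $L$ such that $\Aut(L)$ has at most $\nu(k)$ orbits on $L^k$ for all $k$.
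\end{itemize}
\end{corol}

Next, let $P$ be a finite group, let $P'\leqs K\leqs Z(P)$, and write $P(\kappa;K)$ for the central product of $\kappa$ copies of $P$ amalgamated over $K$. Apps \cite[Theorem A]{Apps} proved that $P(\omega;K)$ is $\omega$-categorical. Macpherson and Tent \cite[Section 2]{MT} ask whether it is always pseudofinite, and whether it is always smoothly approximated by the groups $P(n;K)$. Since smoothly approximated groups are pseudofinite, our next result shows that both questions have a negative answer.

\begin{theorem}\label{thm:apps}
Let $p$ be an odd prime and let $P$ be a finite $p$-group. Suppose $P'\leqs K\leqs Z(P)$, where $K$ and $P/K\ne 1$ are elementary abelian. Then $P(\omega;K)$ is pseudofinite if and only if every $p$-th power in $P$ is the $p$-th power of a central element.
\end{theorem}

For example, the central power of the extraspecial group of order $p^3$ and exponent $p^2$ over its centre is not pseudofinite.

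We do not prove the conjecture of Macpherson and Tent, which remains open. However, we can exclude one natural source of counterexamples. Recall that a finite non-abelian $p$-group $L$ is \textit{semi-extraspecial} if $L/N$ is extraspecial for every maximal subgroup $N$ of $Z(L)$. The counting argument in \cite{MT} relies on two extension axioms, $\sigma_1$ and $\sigma_2$, and it is suggested there that a counterexample might be obtained by allowing $\sigma_2$ to fail sparsely. The semi-extraspecial groups satisfy $\sigma_1$, and the following result needs no form of $\sigma_2$.

\begin{theorem}\label{thm:ses}
Let $p$ be a prime and let $(G_i)$ be a sequence of semi-extraspecial $p$-groups with an infinite ultraproduct $\mathbf{G}$ whose theory is $\omega$-categorical. Then either $\mathbf{G}'$ is finite, or there is a constant $c>0$ such that $|G_i'|\geqs|G_i|^c$ for almost all $i$.
\end{theorem}

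We have been unable to handle the second possibility, so we record it as a problem.

\begin{prob}
Can the second case in Theorem \ref{thm:ses} occur with $\mathbf{G}'$ infinite?
\end{prob}

We will deduce Theorem \ref{thm:main} from Theorem \ref{thm:finite} in Section \ref{s:main}. Theorem \ref{thm:finite} is proved in Sections \ref{s:central} and \ref{s:finite}, and Theorems \ref{thm:apps} and \ref{thm:ses} are proved in Section \ref{s:two}.

\subsection*{Notation}
Ultraproducts are denoted by bold letters, and ``almost all'' refers to the given ultrafilter. We set $[x,y]=x^{-1}y^{-1}xy$. Throughout, $R$ denotes a ring $\bbZ/e\bbZ$, and $A^*=\Hom(A,R)$ for an $R$-module $A$. We will often use the fact that $R$ is self-injective: characters of a submodule extend, and $A^{**}=A$ if $A$ is finite. The standard dot product on $R^{(\kappa)}$ is written $u\cdot v$. We abbreviate ``positive primitive'' to \textit{pp}, and we refer the reader to \cite{Prest} for the model theory of modules.

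\section{Preliminaries}\label{s:pre}

\subsection{The groups $H[\b]$}

It is routine to check that \eqref{e:product} defines a group. The triples with $h\in Z$ form a normal subgroup of index $|H:Z|$ whose derived subgroup lies in $Z$, so $H[\b]$ is FAF. We also note that
\begin{equation}\label{e:absorb}
H[\b_1\oplus\b_2]\cong(H[\b_1])[\b_2]
\end{equation}
if $\b_1$ is finite. Here $H[\b_1]$ acts on the modules for $\b_2$ through its quotient $H/Z$.

Fix finite pairings $\b_j:X_j\times Y_j\to Z$ for $1\leqs j\leqs r$. Choose $e$ and $a$ so that each $X_j$ and each $Y_j$ is an $R$-module generated by $a$ elements. Let
\[
G=H[\b_1^{\kappa_1}\oplus\cdots\oplus\b_r^{\kappa_r}]
\]
with $\kappa_j\leqs\omega$. Write $G(s)$ for the subgroup of $G$ obtained by keeping only the first $\min\{s,\kappa_j\}$ copies of each $\b_j$.

\begin{lem}\label{l:move}
Let $g\in G$ and $s\geqs0$. Then some automorphism of $G$ fixes $G(s)$ pointwise and maps $g$ into $G(s+2a)$.
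\end{lem}

\begin{proof}
We treat each $j$ in turn, and we may assume that $\kappa_j>s+2a$. Identify $X_j^{(\kappa_j)}$ with $X_j\otimes R^{(\kappa_j)}$, and similarly for $Y_j$, so that
\[
\b_j^{\kappa_j}(x\otimes v,y\otimes w)=\b_j(x,y)^{v\cdot w}.
\]
Let $T$ be an invertible matrix over $R$ acting on finitely many coordinates, all of them beyond the first $s$. The maps $v\mapsto Tv$ and $w\mapsto(T^{-1})^{\mathsf T}w$ preserve the dot product. Hence they induce an automorphism of $G$, which fixes $G(s)$ pointwise.

The relevant components of $g$ have the form $\sum_{l\leqs a}x_l\otimes v_l$ and $\sum_{l\leqs a}y_l\otimes w_l$. By the Smith normal form, we can choose $T$ so that each $Tv_l$ is supported on the first $s+a$ coordinates. A second matrix, acting beyond the first $s+a$ coordinates, then moves the images of the $w_l$ into the first $s+2a$ coordinates.
\end{proof}

\begin{cor}\label{c:orbits}
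Let $k\geqs1$.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] The number of orbits of $\Aut(G)$ on $G^k$ is bounded independently of the $\kappa_j$.
\item[{\rm (ii)}] The groups $G$ with $\kappa_j\geqs2ak$ for all $j$ satisfy the same sentences of quantifier rank at most $k$.
\end{itemize}
\end{cor}

\begin{proof}
By repeated use of Lemma \ref{l:move}, every $k$-tuple has an automorphic image in $G(2ak)$. The order of this subgroup is at most $|H|\prod_j(|X_j||Y_j|)^{2ak}$, and this gives (i).

Now let $G_1$ and $G_2$ be two groups as in (ii), so we may identify $G_1(2ak)$ with $G_2(2ak)$. Consider the Ehrenfeucht--Fra\"iss\'e game of length $k$. By Lemma \ref{l:move}, the second player can ensure that after $l$ rounds there are automorphisms of $G_1$ and $G_2$ taking the two chosen tuples to the same tuple in $G_1(2al)=G_2(2al)$. This is a winning strategy.
\end{proof}

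\subsection{Ultraproducts of finite modules}

The following is the main theorem of \cite{Baur}.

\begin{thm}\label{t:baur}
A countable $\omega$-categorical module over a countable ring is a direct sum of finite modules, of finitely many isomorphism types.
\end{thm}

We will need a version of this result for ultraproducts.

\begin{lem}\label{l:bounded}
Let $\Lambda$ be a finitely generated $R$-algebra and let $\mathbf M$ be an ultraproduct of finite $\Lambda$-modules $M_i$. Suppose $\mathbf M^k$ has only finitely many pp-definable subgroups for each $k$. Then there is an integer $s$ such that, for almost all $i$, every indecomposable summand of $M_i$ has order at most $s$.
\end{lem}

\begin{proof}
Suppose otherwise, and let $I_i$ be an indecomposable summand of $M_i$ of maximal order. The ultraproduct $\mathbf I$ of the $I_i$ is an infinite direct summand of $\mathbf M$, so $\mathbf I^k$ has only finitely many pp-definable subgroups for each $k$. By the Baur--Monk elimination of quantifiers \cite[Chapter 2]{Prest}, the theory of $\mathbf I$ is $\omega$-categorical. Theorem \ref{t:baur} now shows that a countable elementary submodule $I_0$ of $\mathbf I$ has a non-zero finite direct summand $S$. In particular, $S$ embeds in $I_i$ for almost all $i$.

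Let $I$ be any $\Lambda$-module containing $S$, and consider the natural map
\begin{equation}\label{e:tensor}
S^*\otimes_\Lambda S\to S^*\otimes_\Lambda I.
\end{equation}
The group $S^*\otimes_\Lambda I$ is the quotient of a direct sum of $|S^*|$ copies of $I$ by a pp-definable subgroup. Indeed, this subgroup is given by the relations
\[
(\xi+\xi')\otimes x=\xi\otimes x+\xi'\otimes x,\qquad \xi\lambda\otimes x=\xi\otimes\lambda x,
\]
where $\xi,\xi'\in S^*$ and $\lambda$ runs over a finite generating set for $\Lambda$. Since $S^*\otimes_\Lambda S$ is finite, the injectivity of \eqref{e:tensor} is therefore a first order property of the elements of $S$. It holds for $I=I_0$, so it holds for $I=I_i$ for almost all $i$.

The dual of \eqref{e:tensor} is the restriction map $\Hom_\Lambda(I,S)\to\Hom_\Lambda(S,S)$, which is thus surjective for almost all $I=I_i$. It follows that $S$ is a direct summand of $I_i$, so $I_i\cong S$ for almost all $i$. This is a contradiction, since $\mathbf I$ is infinite.
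\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{s:main}

In this section we assume Theorem \ref{thm:finite}. Its proof, in the next two sections, is independent of the arguments given here.

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:finite}]
First assume $G=H[\b^\omega]$. We have already noted that $G$ is FAF, and it is $\omega$-categorical by Corollary \ref{c:orbits}(i). By part (ii) of the same result, every sentence true in $G$ is true in $H[\b^m]$ for all large $m$. So $G$ is pseudofinite.

Now assume (a). Then $G$ is elementarily equivalent to an ultraproduct $\mathbf G$ of finite groups $G_i$, and these are described by Theorem \ref{thm:finite}. For each $j$, either $m_j(i)$ is constant for almost all $i$, or it tends to infinity along the ultrafilter. By \eqref{e:absorb}, the pairings of the first kind can be absorbed into $H$. We may therefore assume that every $m_j(i)$ tends to infinity.

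Set $\b=\b_1\oplus\cdots\oplus\b_r$. By Corollary \ref{c:orbits}(ii), $\mathbf G$ is elementarily equivalent to
\[
H[\b_1^\omega\oplus\cdots\oplus\b_r^\omega]\cong H[\b^\omega].
\]
This group is countable and $G$ is $\omega$-categorical, so $G\cong H[\b^\omega]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (i) is immediate from Theorem \ref{thm:main}. By Corollary \ref{c:orbits}(ii), a sentence of quantifier rank $k$ holds in $H[\b^\omega]$ if and only if it holds in the finite group $H[\b^{2ak}]$, which gives (ii). Part (iii) now follows from Corollary \ref{c:orbits}(i).
\end{proof}

\section{Central decompositions}\label{s:central}

Fix an integer $e\geqs2$ and a finite group $G_0$ with normal subgroups $Z\leqs N_0$. Set $R=\bbZ/e\bbZ$ and $\Gamma=G_0/N_0$. We will study the finite groups satisfying the following hypothesis.

\begin{hypo}\label{hypo}
$G$ is a finite group of exponent dividing $e$ that contains $G_0$. Moreover, $G$ has a normal subgroup $N$ such that
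\[
G=G_0N,\qquad G_0\cap N=N_0,\qquad N'\leqs Z\leqs Z(N).
\]
\end{hypo}

Note that $Z$ is normal in $G$. The quotient $A=N/Z$ is an $R\Gamma$-module under conjugation, and the commutator induces a bi-additive map $A\times A\to Z$. Two submodules of $A$ are \textit{orthogonal} if this map is trivial on their product. A non-zero submodule is \textit{orthogonally indecomposable} if it is not the direct sum of two non-zero orthogonal submodules.

For a submodule $B$ of $A$, we equip $M(B)=B\oplus B^*$ with the following operators:
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] the projection onto $B$;
\item[{\rm (ii)}] the elements of $\Gamma$, acting naturally on $B$ and contragrediently on $B^*$;
\item[{\rm (iii)}] for each $\chi\in Z^*$, the map that annihilates $B^*$ and sends $x\in B$ to the character $y\mapsto\chi([x,y])$.
\end{itemize}
In this way, $M(B)$ is a module for the free $R$-algebra $\Lambda$ on a finite set of symbols, and this set does not depend on $G$. If $B=B_1\oplus B_2$ is an orthogonal decomposition, then $M(B)\cong M(B_1)\oplus M(B_2)$.

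The first lemma is an instance of a standard argument (see \cite{QSS,Wil}). We include the proof because we need it for all primes.

\begin{lem}\label{l:two}
Assume Hypothesis \ref{hypo} and let $B\leqs A$ be orthogonally indecomposable. Then $M(B)$ is a direct sum of at most two indecomposable $\Lambda$-modules.
\end{lem}

\begin{proof}
An endomorphism of $M(B)$ acts on $B$ as some $\a\in\End_{R\Gamma}(B)$, and on $B^*$ as the transpose of some $\delta\in\End_{R\Gamma}(B)$. So we may identify $E=\End_\Lambda(M(B))$ with the set of pairs $(\a,\delta)$ satisfying
\[
[\a x,y]=[x,\delta y]\quad\mbox{for all $x,y\in B$},
\]
where $(\a,\delta)(\a',\delta')=(\a\a',\delta'\delta)$. Since $[x,y]=[y,x]^{-1}$, the map $(\a,\delta)\mapsto(\a,\delta)^\dagger=(\delta,\a)$ is an involutory anti-automorphism of $E$. A self-adjoint idempotent $(\a,\a)$ yields the orthogonal decomposition $B=\a B\oplus(1-\a)B$. Hence $0$ and $1$ are the only self-adjoint idempotents of $E$.

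Let $\overline E$ be the quotient of $E$ by its Jacobson radical. Suppose $f\in E$ maps to a self-adjoint idempotent of $\overline E$. Some power of $ff^\dagger$ is an idempotent, and this power is self-adjoint and has the same image as $f$. So $0$ and $1$ are also the only self-adjoint idempotents of $\overline E$. In particular, either $\overline E$ is simple, or it has two simple factors interchanged by $\dagger$.

In the latter case both factors are fields, since $f+f^\dagger$ is a self-adjoint idempotent for every idempotent $f$ in the first factor. In the former case $\overline E=\mathrm M_n(F)$ for a finite field $F$, and $\dagger$ is the adjoint map of a non-degenerate reflexive sesquilinear form on $F^n$. Such a form has a non-degenerate subspace of dimension $1$ or $2$. The orthogonal projection onto this subspace is self-adjoint, so $n\leqs2$.

In both cases $\overline E$ has length at most $2$ as a module over itself. This length is the number of indecomposable summands of $M(B)$.
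\end{proof}

A \textit{block} is a $G_0$-invariant subgroup $P$ with $Z\leqs P\leqs N$. Suppose $C$ is a block containing $N_0$, and
\begin{equation}\label{e:blocks}
C/Z=P_1/Z\oplus\cdots\oplus P_m/Z
\end{equation}
is an orthogonal decomposition into non-zero submodules. Every $g\in N_0$ has a component $g_j$ in each $P_j/Z$. We say that $P_j$ and $P_l$ are \textit{equivalent} if there is a $G_0$-equivariant isomorphism $P_j\to P_l$ that fixes $Z$ pointwise and maps $g_j$ to $g_l$ for all $g\in N_0$.

\begin{lem}\label{l:witt}
Assume Hypothesis \ref{hypo}, and suppose the blocks $P_1,\dots,P_{2e-1}$ in \eqref{e:blocks} are equivalent. Then $C$ contains $G_0$-invariant abelian subgroups $X$ and $Y$, and a block $D$, such that the following hold:
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] $X\cong Y\cong P_1/Z$ and $X\cap Z=Y\cap Z=1$;
\item[{\rm (ii)}] $C/Z=XZ/Z\oplus YZ/Z\oplus D/Z$;
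\item[{\rm (iii)}] $D$ contains $N_0$, and it centralises $X$ and $Y$.
\end{itemize}
\end{lem}

\begin{proof}
Set $n=2e-1$ and $B=P_1/Z$. Let $\iota_l:P_1\to P_l$ be equivalences for $1\leqs l\leqs n$, with $\iota_1$ the identity. We use them to identify $P_1/Z\oplus\cdots\oplus P_n/Z$ with $B\otimes R^n$, so that
\[
[x\otimes u,y\otimes v]=[x,y]^{u\cdot v}.
\]
The blocks $P_l$ commute with one another. Hence the maps
\[
\sigma(x)=\iota_1(x)\cdots\iota_e(x),\qquad \tau(x)=\iota_e(x)\cdots\iota_{2e-1}(x)
\]
are $G_0$-equivariant homomorphisms from $P_1$ to $C$. Both send $z\in Z$ to $z^e=1$, so their images $X=\sigma(P_1)$ and $Y=\tau(P_1)$ are abelian.

Let $u,v\in R^n$ be the characteristic vectors of $\{1,\dots,e\}$ and $\{e,\dots,2e-1\}$. Then $X$ and $Y$ map isomorphically onto $B\otimes u$ and $B\otimes v$, respectively, which gives (i). Since $u\cdot u=v\cdot v=0$ and $u\cdot v=1$, we have
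\[
R^n=Ru\oplus Rv\oplus W,\qquad\mbox{where } W=\{u,v\}^\perp.
\]
Let $D$ be the block with $D/Z=(B\otimes W)\oplus\bigoplus_{l>n}P_l/Z$. Then (ii) holds, and $D$ centralises $X$ and $Y$.

Finally, the component of $g\in N_0$ in $B\otimes R^n$ is $g_1\otimes(1,\dots,1)$, by the definition of equivalence. The vector $(1,\dots,1)$ lies in $W$, so $N_0\leqs D$.
\end{proof}

\begin{prop}\label{p:normal}
For each $s$ there is a constant $c$, depending only on $s$, $e$ and $|G_0|$, with the following property. Assume Hypothesis \ref{hypo}, and suppose every indecomposable summand of $M(A)$ has order at most $s$. Then
\[
G\cong H[\b_1\oplus\cdots\oplus\b_t],
\]
where $|H|\leqs c$ and each $\b_l$ is a pairing over $(H,Z)$ on modules of order at most $s^2$.
\end{prop}

\begin{proof}
We construct a descending chain of blocks $C$, starting with $C=N$. At every stage $C$ will contain $N_0$, and $C/Z$ will be an orthogonal direct summand of $A$.

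Given $C$, choose a decomposition \eqref{e:blocks} with orthogonally indecomposable summands. Each $M(P_j/Z)$ is a direct summand of $M(A)$. By Lemma \ref{l:two} and the Krull--Schmidt theorem, we have $|P_j/Z|\leqs s^2$. It follows that the number of equivalence classes of the $P_j$ is bounded in terms of $s$ and $|G_0|$. If some class has at least $2e-1$ members, then we apply Lemma \ref{l:witt}, record the pair $(X,Y)$, and replace $C$ by $D$. Otherwise we stop.

This process terminates. It produces pairs $(X_1,Y_1),\dots,(X_t,Y_t)$ and a final block $C$, whose order is bounded in terms of $s$, $e$ and $|G_0|$. Subgroups belonging to different pairs commute, and $C$ centralises all of them. Moreover,
\[
A=C/Z\oplus\bigoplus_{l=1}^t\,(X_lZ/Z\oplus Y_lZ/Z).
\]
Therefore $X=X_1\times\cdots\times X_t$ and $Y=Y_1\times\cdots\times Y_t$ are abelian subgroups of $N$, and $|N|=|X||Y||C|$.

Set $H=G_0C$. This is a subgroup of bounded order. It normalises each $X_l$ and each $Y_l$, and $H\cap N=N_0C=C$. Hence every element of $G$ can be written uniquely as $xyh$ with $x\in X$, $y\in Y$ and $h\in H$. Define $\b_l:X_l\times Y_l\to Z$ by $\b_l(x,y)=[y,x]$. Since $yx=xy[y,x]$ and $Z$ is central in $N$, the product in $G$ is given by \eqref{e:product} with $\b=\b_1\oplus\cdots\oplus\b_t$.
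\end{proof}

\section{The proof of Theorem \ref{thm:finite}}\label{s:finite}

Let $\mathbf G$ be the ultraproduct of the groups $G_i$, and let $G$ be an $\omega$-categorical FAF group elementarily equivalent to $\mathbf G$. We first show that the results of Section \ref{s:central} apply.

\begin{lem}\label{l:setup}
There exist $e$, $G_0$, $N_0$ and $Z$ such that almost all $G_i$ satisfy Hypothesis \ref{hypo}. Moreover, the corresponding normal subgroups $N_i$ are defined by a single formula.
\end{lem}

\begin{proof}
Let $F$ be the subgroup of elements of $G$ with finitely many conjugates. It has finite index, because $G$ is FAF. As $\Aut(G)$ has finitely many orbits on $G$, the conjugacy classes in $F$ have bounded size. So $F'$ is finite by a theorem of Neumann \cite{Neu}.

Set $N=C_F(F')$ and $Z=F'\cap N$. Then $N$ has finite index, $Z$ is finite and $N'\leqs Z\leqs Z(N)$. Both subgroups are characteristic, so they are definable without parameters, and the same formulas define subgroups $\mathbf N$ and $Z$ of $\mathbf G$ with the same properties.

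By $\omega$-categoricity, $\mathbf G$ is locally finite and has finite exponent $e$. We may therefore choose a finite subgroup $G_0\geqs Z$ with $\mathbf G=G_0\mathbf N$, and we set $N_0=G_0\cap\mathbf N$. The result now follows from \L o\'s's theorem.
\end{proof}

From now on we add constants for the elements of $G_0$, noting that the theory of $\mathbf G$ remains $\omega$-categorical. Set $A_i=N_i/Z$, and let $\mathbf M$ be the ultraproduct of the $\Lambda$-modules $M(A_i)$. The next lemma is the point at which the dual module is eliminated.

\begin{lem}\label{l:pp}
For each $k$, there are only finitely many pp-definable subgroups of $\mathbf M^k$.
\end{lem}

\begin{proof}
Let $\varphi$ be a pp-formula in $k$ free variables, and write $A=A_i$. We regard $\varphi$ as a condition $\varphi(x,\xi)$ on $x\in A^k$ and $\xi\in(A^k)^*$. Define
\[
\Theta_\varphi=\{(x,w,r)\in A^k\times A^k\times R:\mbox{$\varphi(x,\xi)$ and $\xi(w)=r$ for some $\xi$}\}.
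\]

First we observe that $\Theta_\varphi$ determines $\varphi$. For fixed $x$, the set of $\xi$ satisfying $\varphi(x,\xi)$ is either empty or a coset of a subgroup. If $\xi$ lies outside such a coset, then some $w\in A^k$ is constant on the coset and takes a different value at $\xi$. Hence $\varphi(x,\xi)$ holds if and only if $(x,w,\xi(w))\in\Theta_\varphi$ for all $w$.

Next we claim that $\Theta_\varphi$ is defined in $G_i$ by a formula that does not depend on $i$. To see this, split each variable and each equation of $\varphi$ into its components in $A$ and $A^*$, noting that no operator has a component from $A^*$ to $A$. Then $(x,w,r)\in\Theta_\varphi$ if and only if there exist $y\in A^m$ and $\eta\in(A^l)^*$ such that
\begin{equation}\label{e:system}
U(x,y)=0,\qquad \eta(Qv)=b(x,y;v)\ \mbox{ for all $v\in A^n$},\qquad \eta(w,0)=r.
\end{equation}
Here $\eta$ consists of $\xi$ together with the quantified variables in $A^*$. The maps $U$ and $Q:A^n\to A^l$ are given by matrices over $R\Gamma$. The expression $b(x,y;v)$ is a sum of terms $\chi([a,a'])$, where $\chi\in Z^*$, $a$ is an $R\Gamma$-linear combination of the entries of $x$ and $y$, and $a'$ is an $R\Gamma$-linear combination of the entries of $v$. All of this data depends only on $\varphi$.

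The last two conditions in \eqref{e:system} prescribe $\eta$ on the subgroup generated by $QA^n$ and $(w,0)$. Since $R$ is self-injective, such a character $\eta$ exists if and only if the prescription is consistent. This means that
\[
Qv+t(w,0)=0\quad\Longrightarrow\quad b(x,y;v)+tr=0
\]
for all $v\in A^n$ and $t\in R$. This is a first order condition in $G_i$, and the claim follows.

The formulas defining the sets $\Theta_\varphi$ have a bounded number of free variables. By $\omega$-categoricity, they fall into finitely many classes under equivalence in $\mathbf G$. If $\varphi$ and $\psi$ give the same class, then $\Theta_\varphi=\Theta_\psi$ for almost all $i$. By the first observation, $\varphi$ and $\psi$ then define the same subgroup of $\mathbf M^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By Lemmas \ref{l:bounded} and \ref{l:pp}, there is an integer $s$ such that, for almost all $i$, every indecomposable summand of $M(A_i)$ has order at most $s$. So Proposition \ref{p:normal} applies to almost all $G_i$.

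There are only finitely many pairs $(H,Z)$ with $|H|\leqs c$, up to isomorphism, so a single pair occurs for almost all $i$. Over this pair there are only finitely many pairings $\b_1,\dots,\b_r$ on modules of order at most $s^2$. The theorem follows by collecting isomorphic pairings.
\end{proof}

\section{The proofs of Theorems \ref{thm:apps} and \ref{thm:ses}}\label{s:two}

\subsection{Central powers}

Suppose $L$ is a group with a central elementary abelian $p$-subgroup $K$ such that $L/K$ is an elementary abelian $p$-group. If $p$ is odd, then $x\mapsto x^p$ is a homomorphism from $L$ to $K$. We write $L^p$ for its image.

\begin{proof}[Proof of Theorem \ref{thm:apps}]
Set $G=P(\omega;K)$, and first assume $Z(P)^p\ne P^p$. Choose $\chi\in\Hom(K,\bbF_p)$ vanishing on $Z(P)^p$ but not on $P^p$, and let $\chi_1,\dots,\chi_t$ be a basis of $\Hom(K,\bbF_p)$.

Let $L$ be a finite group with $K\leqs Z(L)$ and $L/K$ an elementary abelian $p$-group, and suppose $\chi$ vanishes on $Z(L)^p$. The linear forms $x\mapsto\chi_l([x,a])$ on $L/K$ have common kernel $Z(L)/K$. So they span the space of linear forms vanishing on $Z(L)/K$, and this space contains $x\mapsto\chi(x^p)$. Hence
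\begin{equation}\label{e:rep}
\exists a_1,\dots,a_t\;\forall x\quad \chi(x^p)=\chi_1([x,a_1])+\cdots+\chi_t([x,a_t])
\end{equation}
holds in $L$. With constants for the elements of $K$, both the assumptions on $L$ and \eqref{e:rep} are first order.

The group $G$ satisfies these assumptions, apart from finiteness. However, it does not satisfy \eqref{e:rep}. Indeed, any $a_1,\dots,a_t$ lie in the product of finitely many copies of $P$, and we can choose $x$ in another copy with $\chi(x^p)\ne0$. Therefore $G$ is not pseudofinite.

Now assume $Z(P)^p=P^p$. Let $Q$ be the kernel of $x\mapsto x^p$ on $P$. Choose $z_1,\dots,z_n\in Z(P)$ whose $p$-th powers form a basis of $P^p$, and set $B=\la K,z_1,\dots,z_n\ra$. Then $P/K=Q/K\oplus B/K$, so $G$ is the central product of $Q(\omega;K)$ and $B(\omega;K)$ over $K$. If $z_{l,j}$ denotes the $j$-th copy of $z_l$, then $B(\omega;K)$ is the direct product of $B$ and the elementary abelian group with basis $z_{l,j}z_{l,1}^{-1}$ for $j\geqs2$.

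As $Q$ has odd exponent $p$, we can identify it with $A\times K$, where $A=Q/K$ and
\[
(x,k)(x',k')=(x+x',\;kk'[x,x']^{1/2}).
\]
The group $Q(4;K)$ has the same description, with $A\otimes\bbF_p^4$ in place of $A$ and commutator $[x\otimes u,y\otimes v]=[x,y]^{u\cdot v}$. The dot product on $\bbF_p^4$ has square discriminant, so $\bbF_p^4=U\oplus U'$ for totally isotropic subspaces $U$ and $U'$. Then $A\otimes U$ and $A\otimes U'$ give abelian subgroups of $Q(4;K)$ meeting $K$ trivially. It follows that $Q(4;K)\cong K[\b_1]$ for some finite pairing $\b_1$.

We conclude that $G\cong B[(\b_1\oplus\b_2)^\omega]$, where $\b_2$ is the trivial pairing on $\bbF_p^n\times0$ and $B$ acts trivially on all the modules. So $G$ is pseudofinite by Theorem \ref{thm:main}.
\end{proof}

\subsection{Semi-extraspecial groups}

Let $L$ be a semi-extraspecial $p$-group. Then $V=L/L'$ and $W=L'$ are vector spaces over $\bbF_p$, say of dimensions $n$ and $d$. Write $b:V\times V\to W$ for the commutator map. The form $\lambda\circ b$ is non-degenerate for every non-zero $\lambda\in W^*$. So for $\lambda,\mu\in W^*$ with $\lambda\ne0$, there is a unique $\theta_{\lambda,\mu}\in\End(V)$ such that
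\[
\lambda(b(\theta_{\lambda,\mu}x,y))=\mu(b(x,y))\quad\mbox{for all $x,y\in V$}.
\]
Note that $\theta_{\lambda,\mu}$ is linear in $\mu$, and that it is invertible if $\mu\ne0$. Let $\mathcal T$ be the set of all these maps, so $|\mathcal T|\leqs p^{2d}$.

The maps in $\mathcal T$ need not be uniformly definable, so we will work with approximations to them. For $x,x'\in V$, set
\[
Y(x,x')=\{(b(x',y),-b(x,y)):y\in V\}\leqs W^2.
\]
For $a,a'\in V$, let $\rho_{a,a'}$ be the binary relation on $V$ consisting of the pairs $(x,x')$ with $Y(a,a')+Y(x,x')\ne W^2$. This relation is uniformly definable from $a$ and $a'$.

\begin{lem}\label{l:approx}
Suppose $j,m\geqs1$ and $\rho_{a,a'}^{\,j}=\rho_{a,a'}^{\,j+m}$ for all $a,a'\in V$, where the powers denote composition of relations. Then $\rk(\theta^m-1)\leqs4dj$ for every invertible $\theta\in\mathcal T$.
\end{lem}

\begin{proof}
If $\lambda\ne0$, then $(\lambda,\mu)$ annihilates $Y(x,x')$ if and only if $x'=\theta_{\lambda,\mu}x$. If $a\ne0$, then no pair $(0,\mu)$ with $\mu\ne0$ annihilates $Y(a,a')$. So for $a\ne0$, the relation $\rho_{a,a'}$ is the union of the graphs of the maps $\theta'\in\mathcal T$ with $\theta'a=a'$.

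Consider the maps $\theta'\in\mathcal T$ with $\rk(\theta-\theta')>2d$. The kernels of the corresponding differences $\theta-\theta'$ cover at most $p^{n-1}$ vectors. Choose $a\ne0$ outside these kernels and set $\rho=\rho_{a,\theta a}$. Then $\rho$ contains the graph of $\theta$, and it is a union of graphs of maps $\theta'\in\mathcal T$ with $\rk(\theta-\theta')\leqs2d$.

For each $x\in V$ we have $(x,\theta^{j+m}x)\in\rho^{j+m}=\rho^j$. Hence $\theta^{j+m}x=\theta_1\cdots\theta_jx$ for some sequence of such maps $\theta_1,\dots,\theta_j$. There are at most $p^{2dj}$ sequences, so one of them works for at least $p^{n-2dj}$ vectors $x$. For this sequence,
\[
\rk(\theta^{j+m}-\theta_1\cdots\theta_j)\leqs2dj\quad\mbox{and}\quad\rk(\theta_1\cdots\theta_j-\theta^j)\leqs2dj.
\]
The result follows since $\theta$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ses}]
The conditions $(x,x')\in\rho_{a,a'}^{\,j}$ are given by formulas in four free variables. By $\omega$-categoricity, two of these formulas are equivalent in $\mathbf G$. So there exist $j,m\geqs1$ such that almost all $L=G_i$ satisfy the hypothesis of Lemma \ref{l:approx}.

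Suppose $\mathbf G'$ is infinite, so $d>m$ for almost all $i$. Fix a non-zero $\lambda\in W^*$ and a subspace $T\leqs W^*$ of dimension $m+1$. The entries of $\theta_{\lambda,\mu}^m$ are polynomials of degree at most $m$ in $\mu\in T$. As in the proof of the Chevalley--Warning theorem, their sums over $T$ vanish. Since $\theta_{\lambda,0}=0$, we obtain
\[
\sum_{0\ne\mu\in T}(\theta_{\lambda,\mu}^m-1)=-(p^{m+1}-1)=1
\]
in $\End(V)$. Taking ranks and applying Lemma \ref{l:approx} gives $n\leqs4jp^{m+1}d$. Therefore $|G_i'|\geqs|G_i|^c$ for almost all $i$, with $c=(1+4jp^{m+1})^{-1}$.
\end{proof}

\section{Concluding remarks}\label{s:rmks}

We finish by locating some familiar groups in Theorem \ref{thm:main}.

\begin{ex}
If $Z=1$ and $Y=0$, then $H[\b^\omega]$ is the split extension $X^{(\omega)}{:}H$, which is abelian-by-finite. If $H=Z=X=Y$ is the additive group of $\bbF_q$, with trivial actions, and $\b$ is multiplication, then $H[\b^\omega]$ is the Heisenberg group over $\bbF_q$ of countable dimension. For odd $q$, this is one of the pseudofinite examples in \cite[Section 2]{MT}.
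\end{ex}

\begin{ex}
Let $p$ be odd, let $P$ be extraspecial of order $p^3$ and exponent $p^2$, and set $Z=Z(P)$. Let $\b:\bbF_p\times\bbF_p\to Z$ be a non-trivial pairing, with $P$ acting trivially. Then $P[\b^\omega]$ and $P(\omega;Z)$ are both $\omega$-categorical extraspecial groups of exponent $p^2$. The first is pseudofinite by Theorem \ref{thm:main}, while the second is not, by Theorem \ref{thm:apps}. The fact that there are two countably infinite extraspecial groups of this exponent goes back to Newman \cite{New}.
\end{ex}

\begin{rem}
Although $P(\omega;K)$ need not be pseudofinite, the finite groups $P(n;K)$ always have well-behaved limits. They satisfy Hypothesis \ref{hypo} with $G_0=N_0=Z=K$, and the associated module is a direct sum of $n$ copies of $M(P/K)$. So Proposition \ref{p:normal} applies with $s$ independent of $n$. By arguing as in Section \ref{s:main}, we see that every infinite ultraproduct of the groups $P(n;K)$ is elementarily equivalent to one of the groups in Theorem \ref{thm:main}. In the previous example, this limit is $P[\b^\omega]$.
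\end{rem}

\end{document}
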